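\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}{Corollary}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{{\cal H}}
\newcommand{\Mext}{M_{\rm ext}}
\newcommand{\Qext}{Q_{\rm ext}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}
\title{Maximal Cauchy Hypersurfaces in Stationary Black Hole Exteriors without a Bifurcation Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A stationary, asymptotically flat domain of outer communications whose future and past horizons are smooth, with compact sections, is shown to contain exactly one maximal Cauchy hypersurface with prescribed asymptotics. Its time translates form a foliation. The horizons need not meet, may be degenerate, and need not be Killing horizons. No energy condition is imposed. When only the future horizon is regular, a distinguished maximal foliation still exists. Its leaves are Cauchy hypersurfaces for four-dimensional electrovacuum black holes with Killing horizons, degenerate or not, but an example shows that in general there need be no maximal Cauchy hypersurface.
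\end{abstract}

\section{Introduction}

The staticity theorems of Sudarsky and Wald \cite{SW} rest on integral identities over an asymptotically flat maximal hypersurface, and they apply only where such a hypersurface is known to exist. After the work of Bartnik \cite{Ba1}, and that of Bartnik, Chru\'sciel and \'O Murchadha \cite{BCOM} on everywhere timelike Killing fields, existence was taken up by Chru\'sciel and Wald \cite{CW}. They allow ergoregions and treat two kinds of four-dimensional spacetimes: those with no black or white hole, and those whose black and white hole horizons meet in a compact surface $S$. In both cases the time translates of their maximal hypersurface cover the exterior. The translates are shown to form a foliation if the Killing field is timelike throughout, or if the timelike convergence condition holds.

The surface $S$ is essential to that construction. It serves as the boundary of the hypersurface and makes the interior part of the problem compact. There is no such surface when the horizon is degenerate, or when its surface gravity is not constant \cite{RW}, and both situations are listed in \cite{CW} as lying outside its scope. The degenerate case has since been raised in \cite{CRT,CC,CG}. In the review \cite[Section 3.4.1]{CCH} the existence of a maximal Cauchy hypersurface in this case is posed as an open problem, the difficulty being a height estimate on cylindrical ends. The recent constructions of Radu \cite{Ra} and of Huang, Li, Li and Zhu \cite{HLLZ} again use a bifurcation sphere as boundary. Huang, Li and Zhu \cite{HLZ} exclude non-rotating degenerate components in analytic vacuum spacetimes by a different route.

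Here we dispense with $S$, with the energy condition, and with the restriction to four dimensions. Call a horizon \emph{regular} if it can be attached to the exterior as a smooth null boundary with compact sections. We prove the following.
\begin{enumerate}
\item If the future and past horizons are both regular, there is exactly one maximal Cauchy hypersurface with given asymptotics, and its translates foliate the exterior (Theorem \ref{T2}). Nothing is assumed about the surface gravity or the generators. This includes both cases of \cite{CW}, and shows that the hypersurfaces found there always foliate.
\item If only the future horizon is regular, the exterior still has a distinguished maximal foliation (Theorem \ref{T1}).
\item Its leaves are Cauchy hypersurfaces if each horizon component is either non-expanding with positive, possibly non-constant, surface gravity, or degenerate with a near-horizon geometry of $AdS_2$ type (Theorem \ref{T3}). This gives the existence statement asked for in \cite{CCH} (Corollary \ref{C1}).
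\item Some hypothesis beyond a regular future horizon is needed: there is such an exterior with no maximal Cauchy hypersurface at all (Proposition \ref{Pex}).
\end{enumerate}
We do not derive the finer asymptotics on cylindrical ends that a staticity argument would use. Nor do we treat the stationary--rotating spacetimes of \cite[Appendix A]{CW}.

The method avoids any direct estimate on a cylindrical end. We solve a Dirichlet problem whose inner boundary is a section of the future horizon, and move that section to the infinite past. A height estimate in the asymptotically flat ends, uniform in the section, follows from concavity of the area. The limit stays away from the future horizon because a smooth spacelike hypersurface cannot touch a null one. The same procedure at the past horizon gives a second limit, which stays away from that horizon. The two limits are ordered and both have zero flux, so they coincide, and the common limit is a Cauchy hypersurface.

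Several tools are borrowed. Concavity of the area and the alternative between smoothness and light rays come from Bartnik and Simon \cite{BS} and Bartnik \cite{Ba2}. The barriers at infinity are of the kind used in \cite{BCOM}. Moving hypersurfaces by the isometry group is the central device of \cite{CW}; we combine it with the sliding method of \cite{BN}.

Section \ref{prelim} contains the definitions and the results we quote. Section \ref{causal} collects causal properties of our spacetimes. The main theorems are stated in Section \ref{slices}, followed by the example and the proofs. Appendix \ref{barriers} constructs the barriers needed when no past horizon is available.

\section{Definitions and Preliminary Results on Stationary Exteriors}
\label{prelim}

Manifolds and metrics are smooth, and hypersurfaces are embedded. The mean curvature of a spacelike hypersurface with future unit normal $\nu$ is $H=\dv\nu$, and \emph{maximal} means spacelike with $H=0$. As in \cite{CW}, domains of dependence are defined by timelike curves, so that they are closed. We write $f=O_2(r^{-\alpha})$ if $\partial^jf=O(r^{-\alpha-j})$ for $j\le2$.

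Let $Q$ be a connected manifold of dimension $n\ge3$, let $M=\R\times Q$, and let $\pi:M\to Q$ be the projection. Let $\phi_s$ be the translations of the first factor and $X$ their generator. A \emph{Killing time} is a function $f$ with $X(f)=1$. Functions on $Q$ are identified with invariant functions on $M$.

\begin{Definition}\label{D1}
A time-oriented, $\phi_s$-invariant Lorentzian metric $g$ makes $M$ a \emph{stationary exterior} if the following hold.
\begin{enumerate}
\item $Q$ contains finitely many, and at least one, disjoint ends $\{x\in\R^n: r=|x|\ge R_0\}$, with union $\Qext$. On $\Mext=\pi^{-1}(\Qext)$ the field $X$ is future directed, and a Killing time $t$ with maximal level sets is given. In the coordinates $(t,x)$ of each end, $g_{\mu\nu}=a^2\eta_{\mu\nu}+O_2(r^{-\alpha})$ for some constants $a,\alpha>0$.
\item $M=I^+(\Mext)\cap I^-(\Mext)$.
\end{enumerate}
\end{Definition}

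We increase $R_0$ whenever convenient, and assume that $X$ and $dt$ are uniformly timelike on $\Mext$. We write $Q_R$ for $Q$ with the set $\{r>R\}$ removed.

\begin{Definition}\label{D2}
A stationary exterior has a \emph{regular future horizon} if the following hold.
\begin{enumerate}
\item $Q$ is the interior of a manifold $Q^+$ with compact, possibly empty, boundary $S^+$, and the sets $Q_R^+=Q_R\cup S^+$ are compact.
\item There is a Killing time $v$ on $M$, equal to $t$ on $\Mext$, such that in the trivialization $(v,\pi)$ the metric extends to a smooth Lorentzian metric on $M^+=\R\times Q^+$, with $dv$ timelike.
\item The boundary $\HH^+=\R\times S^+$ is null, and future directed timelike vectors on it point out of $M^+$.
\end{enumerate}
A \emph{regular past horizon} $\HH^-$, with Killing time $w$, is defined by time reversal.
\end{Definition}

\noindent{\bf Remarks.}
\begin{enumerate}
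\item Maximality of $t$ on $\Mext$ is a choice of gauge. Under the fall-off conditions of \cite{CW} it is achieved by replacing $t$ by $t-h$, with $h=o(r)$ and $dh=o(1)$ \cite[Theorem 3.1]{BCOM}. A cut-off at large $r$ carries any such change over to $v$ and $w$. In particular, a constant may be added to $t$ in each end separately.
\item Under the hypotheses of \cite[Theorems 4.1 and 4.2]{CW}, the interior of the domain of dependence considered there is a stationary exterior with both horizons regular. This follows from Propositions 4.1 and 4.2, Corollary 3.4 and Lemma 3.7 of that paper. One has $S^\pm=\emptyset$ in the first case and $S^\pm\approx S$ in the second.
\item The domain of outer communications of an $I^+$-regular spacetime obeying the null energy condition has a regular future horizon \cite[Theorem 4.5 and Section 4.3]{CC}.
\item No relation between the two boundaries is assumed. Both horizons are regular for the extreme Kerr--Newman metrics, and for the four-dimensional Majumdar--Papapetrou metrics \cite{HH}.
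\end{enumerate}

From now on the future horizon is regular.

\begin{Definition}\label{D3}
Let $\Sigma$ be a hypersurface which is closed as a subset of $M$. It \emph{avoids} $\HH^+$ if $\Sigma\cap\pi^{-1}(Q_R)\cap\{v\ge-k\}$ is compact for all $R$ and $k$. It is \emph{asymptotic to} $t=0$ if for large $r$ it is a graph $t=u(x)$ with $u\to0$ as $r\to\infty$.
\end{Definition}

By the graph of a function $u$ on $Q$ we mean the set $\{v=u\}$. It avoids $\HH^+$ exactly when $u\to-\infty$ at $S^+$, and it is spacelike exactly when $\xi=dv-du$ is timelike. In the latter case $v-u$ is a time function, and we put
\[
L[u]=|\xi|=\sqrt{-g^{-1}(\xi,\xi)}\,,\qquad \nu[u]=-\xi^\sharp/|\xi|\,,\qquad Y[u]=-\pi_*\nu[u]\,.
\]
Write the spacetime volume as $dv\,d\mu$. Integrals and divergences on $Q^+$ refer to $\mu$. The graph has area $\int L[u]$ and mean curvature $-\dv Y[u]$. The reversed Cauchy--Schwarz inequality $|\xi'|\le\xi'(\nu[u])$ reads
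\begin{equation}\label{concave}
L[u']\le L[u]+Y[u]\cdot d(u'-u)\,,
\end{equation}
with equality only where $du'=du$. Adding this to the inequality with $u$ and $u'$ exchanged gives
\begin{equation}\label{monotone}
(Y[u]-Y[u'])\cdot d(u-u')<0\qquad\mbox{where }du\ne du'\,.
\end{equation}
The \emph{flux} of a maximal graph is
\begin{equation}\label{flux}
\Phi[u]=\int Y[u]\cdot d\chi\,,
\end{equation}
where $\chi$ is any Lipschitz function which vanishes near $S^+$ and equals $1$ for large $r$. It is independent of $\chi$, because $\dv Y[u]=0$.

We use the maximum principle in the following form. If $\Sigma_1$ touches $\Sigma_2$ from the past at an interior point, then $H_1\le H_2$ there. If both are maximal, they coincide near that point. On a maximal hypersurface with second fundamental form $A$, the lapse $N=-g(X,\nu)$ satisfies
\begin{equation}\label{lapse}
\Delta N=\big(|A|^2+{\rm Ric}(\nu,\nu)\big)N\,.
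\end{equation}
Hence if $N\ge0$, then on each component either $N>0$ in the interior or $N\equiv0$, whatever the sign of the potential.

Finally, we quote two theorems of Bartnik.
\begin{description}
\item[(B1)] \cite[Theorem 4.2]{Ba1} Let ${\cal S}$ be a compact, connected, acausal hypersurface with smooth boundary in a globally hyperbolic spacetime. Suppose that ${\cal S}$ is spacelike up to the boundary and that ${\cal D}({\cal S})$ is compact. Then ${\cal D}({\cal S})$ contains a maximal hypersurface with boundary $\partial{\cal S}$, which is diffeomorphic to ${\cal S}$ and is smooth and spacelike up to the boundary.
\item[(B2)] \cite[Theorem 3.1]{Ba2} Let $\tau$ have timelike gradient near a compact set ${\cal K}$, and let $T$ be a future unit timelike vector field. Let $\Sigma$ be maximal, with $\Sigma\cap\{\tau\ge0\}$ a compact subset of ${\cal K}\setminus\partial\Sigma$. Then $-g(\nu,T)\le C$ on $\Sigma\cap\{\tau\ge\epsilon\}$. The constant depends only on $\epsilon>0$, on $C^2$ bounds for $g$, $T$, $\tau$ on ${\cal K}$, and on a lower bound for $|\nabla\tau|$.
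\end{description}

\section{Causal Properties of Exteriors with a Regular Horizon}
\label{causal}

Attach $S^+\times(-\infty,0]$ to $Q^+$, obtaining a manifold $\widetilde Q$. Extend the lapse, shift and spatial metric of the slicing by $v$, so that the metric is an ultrastatic product far along this collar. On $\widetilde M=\R\times\widetilde Q$, causal curves parametrized by $v$ have bounded speed with respect to a complete metric on $\widetilde Q$. Thus $\widetilde M$ is globally hyperbolic, and $v$ takes all real values on each inextendible causal curve. Since $\HH^+$ is null, a future directed causal curve which leaves $M^+$ does not return.

Let $\rho$ be a smooth function on $Q^+$, positive on $Q$, with a simple zero on $S^+$, and such that the sets $\{\rho\le\delta\}$ are collars of $S^+$ for small $\delta$.

\begin{Lemma}\label{LZ}
There are $K,\delta_0>0$ such that, for $0<\delta\le\delta_0$, the vector field $Z_\delta=\nabla\rho-K\delta\nabla v$ is future directed and satisfies $g(Z_\delta,Z_\delta)\le-\delta$ on $\{\rho\le\delta\}$. Along causal curves in $M$,
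\begin{equation}\label{redshift}
\frac{d\log\rho}{dv}\le K\qquad\mbox{where }\rho\le\delta_0\,.
\end{equation}
Moreover, $M$ is a past set in $\widetilde M$ and is globally hyperbolic.
\end{Lemma}

\noindent{\bf Proof:} On $\HH^+$ the vector $\nabla\rho$ is null and future directed. Near $\HH^+$ we therefore have $g(\nabla\rho,\nabla\rho)\le C\rho$ and $g(\nabla\rho,\nabla v)\ge c>0$. It follows that $dv(Z_\delta)>0$ and $g(Z_\delta,Z_\delta)\le(C-2cK)\delta$, and we choose $K$ large. Pairing $Z_\delta$ with a future causal vector at a point where $\rho=\delta$ gives (\ref{redshift}). By (\ref{redshift}), past directed causal curves from $M$ never reach $\HH^+$. So $M$ is causally convex in $\widetilde M$. \eop

Call the increase of $v$ along a causal curve its \emph{duration}.

\begin{Lemma}\label{Ltravel}
Let $R\ge R_0$, and let ${\cal K}\subset Q$ be compact. There are constants $C_R$, $C_{\cal K}$ and a finite set $F\subset\{r>R\}$ with the following properties.
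\begin{enumerate}
\item Each point over $Q^+_R$ is reached by a future directed timelike curve of duration at most $C_R$ which starts over $F$.
\item From each point over ${\cal K}$, a future directed timelike curve of duration at most $C_{\cal K}$ reaches $\Mext$.
\item From each point over $Q_R^+$, a future directed timelike curve of duration at most $C_R$ reaches $\{r>R\}$ or $\widetilde M\setminus M^+$.
\end{enumerate}
\end{Lemma}

\noindent{\bf Proof:} For a single point of $M$ the curves exist by Definition \ref{D1}. A point of $\HH^+$ lies in the future of a point of $M$, and timelike curves from it leave $M^+$ at once. Since chronology is an open relation, the same far endpoint serves for all nearby points. Invariance under $\phi_s$ and compactness complete the proof. \eop

\begin{Lemma}\label{LCauchy}
\begin{enumerate}
\item Every Cauchy hypersurface of $M$ avoids $\HH^+$.
\item Suppose that $u$ is bounded above and that its graph is spacelike and avoids $\HH^+$. Then $v-u\to+\infty$ along every future inextendible causal curve of $M$.
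\item If the past horizon is also regular, then $v-w\to-\infty$ at $S^+$.
\end{enumerate}
\end{Lemma}

\noindent{\bf Proof:} 1. By Lemma \ref{Ltravel}, the set $\pi^{-1}(Q_R)\cap\{v\ge-k\}$ lies in the future of finitely many points of $M$. The causal future of a finite set meets a Cauchy hypersurface compactly.

2. This is clear if $v\to\infty$. Otherwise the curve has an endpoint in $\widetilde M$. The endpoint lies on $\HH^+$, so $u\to-\infty$.

3. Let $\rho(p)<\delta_0$. By the time reverse of Lemma \ref{Ltravel}, there is a point $q\in\Mext\cap I^+(p)$ with $t(q)-w(p)\le C$, where $C$ is independent of $p$. By (\ref{redshift}), $t(q)-v(p)\ge K^{-1}\log(\delta_0/\rho(p))$. Subtract the two inequalities. \eop

For $s>0$ choose a function $u_0$ on $\widetilde Q$, with values in $[-s,0]$ and spacelike graph, which equals $-s$ outside $\Qext$ and $0$ for $r\ge R(s)$. This is possible for large $R(s)$, by interpolating slowly in the ends. For $R\ge R(s)$ let ${\cal S}_{s,R}$ be the graph of $u_0$ over $Q_R^+$. It is acausal, because it lies in a level set of the time function $\tau_0=v-u_0$.

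\begin{Proposition}\label{Pcompact}
The domain of dependence of ${\cal S}={\cal S}_{s,R}$ in $\widetilde M$ is a compact subset of $\pi^{-1}(Q_R^+)$.
\end{Proposition}

\noindent{\bf Proof:} If $r(p)>R$, the Killing orbit through $p$ is timelike and misses ${\cal S}$. So $p\notin{\cal D}({\cal S})$.

Let $p\notin M^+$. Future directed curves from $p$ miss ${\cal S}$. If $p\in{\cal D}^+({\cal S})$, then $p\in I^+(q)$ for some $q\in\HH^+$. Following the generator through $q$ to the past, we may assume that $v(q)<-s$. A timelike curve from $q$ to $p$ leaves $M^+$ at once, and any past extension of it has $\tau_0<0$. Hence it misses ${\cal S}$, a contradiction.

Now let $p$ lie over $Q_R^+$. If $v(p)>C_R$, take the curve in point 1 of Lemma \ref{Ltravel}. We have $\tau_0>0$ on it. Continued to the past along a Killing orbit, it misses ${\cal S}$. If $v(p)<-s-C_R$, take the curve in point 3, on which $\tau_0<0$. Continued along a Killing orbit, or arbitrarily if it has left $M^+$, it too misses ${\cal S}$. Thus $v$ is bounded on the closed set ${\cal D}({\cal S})$. \eop

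\section{Maximal Foliations}
\label{slices}

We can now state our theorems.

\begin{Theorem}\label{T1}
Let $(M,g)$ be a stationary exterior with a regular future horizon. There is exactly one function $u^+$ on $Q$ whose graph $\Sigma^+$ is maximal, is asymptotic to $t=0$, avoids $\HH^+$ and has zero flux. It satisfies $u^+=O_2(r^{-1/2})$, and the hypersurfaces $\phi_s(\Sigma^+)$, $s\in\R$, foliate $M$. Every maximal hypersurface which is asymptotic to $t=0$ and avoids $\HH^+$ lies in $\{v\le u^+\}$.
\end{Theorem}

\begin{Theorem}\label{T2}
If the past horizon is regular as well, then $\Sigma^+$ is a Cauchy hypersurface of $M$. It is the only maximal Cauchy hypersurface asymptotic to $t=0$.
\end{Theorem}

In the absence of a past horizon we single out two kinds of components of $\HH^+$.
\begin{description}
\item[Type I.] Near the component there is a Killing time $\sigma$, smooth up to $\HH^+$, and there is a future directed null normal $\ell$ with $\ell(\sigma)=1$. The expansion of $\ell$ vanishes, and $\nabla_\ell\ell=\kappa\ell$ with $\kappa>0$ and $\ell(\kappa)=0$.
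\item[Type II.] Near the component there are coordinates $(\sigma,\rho,y)$, with $y$ in a section, in which $\partial_\sigma$ is a Killing field and $X=\partial_\sigma+W$ for a vector field $W$ on the section. As $\epsilon\to0$, the pull-backs of $g$ by $(\sigma,\rho,y)\mapsto(\sigma/\epsilon,\epsilon\rho,y)$ converge smoothly to
\begin{equation}\label{nhg}
g_0=\Gamma\,(-\rho^2d\sigma^2+2\,d\sigma\,d\rho)+\gamma_{AB}(dy^A+\rho k^Ad\sigma)(dy^B+\rho k^Bd\sigma)\,.
\end{equation}
Here $\Gamma>0$, $\gamma$ and $k$ depend only on $y$, and $k$ is a Killing field of $\gamma$, possibly zero, which preserves $\Gamma$.
\end{description}

\begin{Theorem}\label{T3}
If the future horizon is regular and each of its components is of type I or II, then $\Sigma^+$ is a Cauchy hypersurface of $M$.
\end{Theorem}

\begin{Corollary}\label{C1}
Let $M$ be the domain of outer communications of a four-dimensional, $I^+$-regular, electrovacuum spacetime. Suppose that each component of the future event horizon is a Killing horizon of a Killing field $\hat X$, defined near it, which commutes with $X$ and preserves the Maxwell field. Suppose also that $X-\hat X$ is tangent to a compact section of the component; $\hat X=X$ is allowed. Then the translates of $\Sigma^+$ foliate $M$ by maximal Cauchy hypersurfaces, whichever components are degenerate.
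\end{Corollary}

\noindent{\bf Remarks.}
\begin{enumerate}
\item Take one of the hypersurfaces of \cite[Theorems 4.1 and 4.2]{CW}, and let $t$ be the Killing time which vanishes on it. By Theorem \ref{T2} its interior is $\Sigma^+$. It is therefore transverse to $X$, and its translates foliate, with no hypothesis on the Ricci tensor.
\item The uniqueness in Theorem \ref{T2} involves no boundary condition at the horizon other than the Cauchy property. In the setting of Theorem \ref{T3} we claim uniqueness only in the sense of Theorem \ref{T1}.
\end{enumerate}

Before the proofs, we show that the additional hypotheses in Theorems \ref{T2} and \ref{T3} cannot simply be omitted.

\begin{Proposition}\label{Pex}
For each $n\ge3$ there is a stationary exterior with a regular future horizon, flat for large $r$, which contains no maximal Cauchy hypersurface.
\end{Proposition}

\noindent{\bf Proof:} Put $d=n-1\ge2$. On $\R\times(0,\infty)\times S^d$ take
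\[
g=-F(\rho)\,d\sigma^2+2\,d\sigma\,d\rho+\gamma_{AB}(dy^A+W^Ad\sigma)(dy^B+W^Bd\sigma)\,,
\]
where $0<F\le1$, and where the metric $\gamma$ and the vector field $W$ on $S^d$ depend on $\rho$ only. For $\rho\ge2$ let $F=1$ and $W=0$, and let $\gamma$ be round of radius $\rho$. For $\rho\le1/4$ let $F=2\rho$, and let $\gamma$ and $W$ be independent of $\rho$, with $\gamma_{AB}=\delta_{AB}$ and $W^A=y^A$ on a coordinate ball $|y|<2$. Curves with $dy/d\sigma=-W$ and $d\rho/d\sigma$ equal to $F/4$ or $-1$ are timelike, and they connect every point to infinity in both time directions. So this is a stationary exterior with $X=\partial_\sigma$. It has a regular future horizon at $\rho=0$, with $v=\sigma-\rho$.

On $\{\rho\le1/4,\ |y|<2\}$ set $V=e^\sigma$, $U=-2\rho/V$ and $z=Vy$. Then
\[
g=-dU\,dV+V^{-2}|dz|^2\,.
\]
For $\epsilon>0$ let $\psi=U+1-\epsilon/V-|y|^2$ and $B=\epsilon/V+(2-V)|y|^2$. In the coordinates $(U,V,z)$ one finds $g(\nabla\psi,\nabla\psi)=-4B/V$. For $V<1$ the level sets of $\psi$ are thus spacelike, with future unit normal
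\[
\nu=(V/B)^{1/2}\big(\partial_V+(\partial_V\psi)\,\partial_U+z\cdot\partial_z\big)\,.
\]
The volume density is a constant multiple of $V^{-d}$. Moreover $z\cdot\partial_zB\ge0$, and
\[
-V\partial_VB=\epsilon/V+(4-V)|y|^2\le\frac{4-V}{2-V}\,B\,.
\]
Hence, for $V\le1/10$,
\begin{align*}
\dv\nu&=(VB)^{-1/2}\Big(\frac12-d+dV-\frac{V\partial_VB+Vz\cdot\partial_zB}{2B}\Big)\\
&\le(VB)^{-1/2}\Big(\frac12-d(1-V)+\frac{4-V}{2(2-V)}\Big)<0\,.
\end{align*}

Suppose that $\Sigma$ is a maximal Cauchy hypersurface. By Lemma \ref{LCauchy} it avoids $\HH^+$. After a translation we may therefore assume that $V\le1/10$ on $\Sigma\cap\{\rho\le1/4\}$. Let $\Sigma_0=\Sigma\cap\{\rho\le1/4,\ |y|\le1\}$. We have $\psi<0$ at the points of $\Sigma_0$ where $|y|=1$, where $V\le\epsilon$, and where $\rho=1/4$ (there $U\le-5$). So $\Sigma_0\cap\{\psi\ge0\}$ is a compact subset of the interior of $\Sigma_0$. If it were not empty, then at a maximum of $\psi$ the hypersurface $\Sigma$ would touch a level set of negative mean curvature from the past. This is impossible, so $\psi<0$ on $\Sigma_0$.

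Letting $\epsilon\to0$ gives $U\le-1$ on $\Sigma_0\cap\{y=0\}$. The curve $y=0$, $U=V-\frac12$, $0<V<\frac12$, is timelike and inextendible in $M$, and it lies in $\{\rho<1/4\}$. It misses $\Sigma$, a contradiction. \eop

The horizon in this example has non-zero expansion. We make no claim that such an example exists under the null energy condition.

We begin the proofs with the Dirichlet problem.

\begin{Proposition}\label{PDir}
For $s>0$ and $R\ge R(s)$ there is a smooth function $u_{s,R}$ on $Q^+_R$, equal to $-s$ on $S^+$ and to $0$ on $\{r=R\}$, whose graph is maximal and spacelike up to the boundary. Its flux is non-negative.
\end{Proposition}

\noindent{\bf Proof:} By Proposition \ref{Pcompact} and (B1), there is a compact connected maximal hypersurface $\Sigma\subset\pi^{-1}(Q_R^+)$ with $\partial\Sigma=\partial{\cal S}_{s,R}$. The boundary of this cylinder is null or timelike, so no interior point of $\Sigma$ lies on it.

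Let $T_0$ be the largest $T\ge0$ for which $\phi_T(\Sigma)$ meets $\Sigma$, and suppose that $T_0>0$. There is just one point of $\Sigma$ over each point of $\partial Q_R^+$. So the common points of $\Sigma$ and $\phi_{T_0}(\Sigma)$ are interior to both. Near each of them $\phi_{T_0}(\Sigma)$ lies on one side of $\Sigma$, since a crossing would persist for $T$ slightly larger than $T_0$. By the maximum principle the intersection is open and closed in $\Sigma$. It is then all of $\Sigma$, which is impossible at the boundary.

Thus $T_0=0$, and $\pi$ is injective on $\Sigma$. By invariance of domain, $\Sigma$ is the graph of a continuous function $u$ on $Q^+_R$. Its future side is $\{v>u\}$, as one sees at $r=R$, and the flow of $X$ moves $\Sigma$ into that side. Therefore $N\ge0$, and (\ref{lapse}) gives $N>0$ in the interior. At $r=R$ we have $N>0$ because $X$ is timelike. Over $S^+$ we have $N>0$ because otherwise $\Sigma$ would be tangent to $\HH^+$. Hence $u$ is smooth.

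Finally, $Y[u]\cdot d\rho=-d\rho(\nu)>0$ on $S^+$. The divergence theorem gives $\Phi[u]\ge0$. \eop

The next estimate is uniform in the position of the inner boundary.

\begin{Proposition}\label{Pheight}
With constants independent of $s$ and $R$, we have $|u_{s,R}|\le Cr^{-1/2}$ on the ends, $u_{s,R}\le C$ everywhere, and $u_{s,R}\ge-C'_{\cal K}$ on each compact set ${\cal K}\subset Q$.
\end{Proposition}

\noindent{\bf Proof:} Write $u=u_{s,R}$, and extend it by zero to $\{r>R\}$. Then $v-u$ increases along future directed causal curves in $M^+$. Let $m$ be the maximum of $|u|$ on $\{r=R_0\}$. Constants have maximal graphs in the ends, so $|u|\le m$ on $\Qext$. Lemma \ref{Ltravel} then gives
\begin{equation}\label{rough}
u\le m+C\quad\mbox{on }Q^+\,,\qquad u\ge-m-C_{\cal K}\quad\mbox{on }{\cal K}\,.
\end{equation}

We show that $m$ is bounded. Let $\hat u=\max(u,-m-1)$. This function equals $u$ on the ends, satisfies $|\hat u|\le m+C$, and has the constant value $-\min(s,m+1)$ on $S^+$. Since $\dv Y[u]=0$,
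\[
\int_{Q_R}Y[u]\cdot d\hat u=\min(s,m+1)\,\Phi[u]\ge0\,.
\]
The divergence of $Y[0]$ is supported in $Q^+_{R_0}$. Integrating by parts, we obtain
\begin{equation}\label{energy}
\int_{Q_R}(Y[0]-Y[u])\cdot d\hat u\le\int_{Q_R}Y[0]\cdot d\hat u\le C(1+m)\,.
\end{equation}
The integrand on the left is non-negative by (\ref{monotone}). On the ends $du$ is uniformly bounded, because $X$ is uniformly timelike. There (\ref{concave}) gives, with $\xi=dt-du$ and $\nu_0=\nu[0]$,
\[
(Y[0]-Y[u])\cdot du\ \ge\ \xi(\nu_0)-|\xi|\ =\ \frac{\xi(\nu_0)^2-|\xi|^2}{\xi(\nu_0)+|\xi|}\ \ge\ c\,|du|^2\,.
\]
The last step uses that the numerator is the squared norm of $du$ in the metric of $\{t=0\}$.

On one of the spheres $\{r=R_0\}$ we have $|u|\ge m-C$ throughout. Along each ray of that end,
\[
(m-C)_+^2\le\Big(\int_{R_0}^R|\partial_ru|\,dr\Big)^2\le\int_{R_0}^\infty r^{1-n}dr\int_{R_0}^R|\partial_ru|^2r^{n-1}dr\,,
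\]
and the first factor is finite because $n\ge3$. Together with (\ref{energy}) this gives $(m-C)_+^2\le C(1+m)$. Hence $m\le m_0$ for a constant $m_0$, and (\ref{rough}) gives the last two assertions.

For the decay, let $b=m_0(R_1/r)^{1/2}$ on $\{r\ge R_1\}$. Since $\dv Y[0]=0$ there, the mean curvature of the graph of $\pm b$ is a positive multiple of
\[
\pm\Delta_{\rm eucl}b+o(1)\,b/r^2=\Big(\mp\frac{2n-5}{4}+o(1)\Big)\frac b{r^2}\,,
\]
where $o(1)\to0$ uniformly as $R_1\to\infty$. Fix $R_1$ large. Then $u-b$ has no interior maximum and $u+b$ has no interior minimum, so $|u|\le b$. \eop

Three further lemmas are needed. The first is a comparison principle for hypersurfaces which are not assumed to be graphs.

\begin{Lemma}\label{Lcomp}
Let $R_0\le R'\le R$. Let $\Sigma$ be a maximal hypersurface, closed as a subset of $\pi^{-1}(Q_{R'})$, whose boundary lies over $\{r=R'\}$. Suppose that $\Sigma\cap\{v\ge-k\}$ is compact for all $k$. Then the supremum of $v-u_{s,R}$ on $\Sigma$ is attained over $\{r=R'\}$.
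\end{Lemma}

\noindent{\bf Proof:} Since $u_{s,R}$ is bounded, the supremum $c$ is attained. Let $\Lambda$ be the graph of $u_{s,R}+c$ over the interior of $Q_{R'}$. It is connected, and $\Sigma\cap\Lambda$ is closed in $\Lambda$, and open by the maximum principle. If $\Sigma\cap\Lambda$ is empty, we are done. Otherwise $\Sigma$ contains the closure of $\Lambda$ in $M$, which has points over $\{r=R'\}$. \eop

The second is a form of the regularity alternative of \cite{BS,Ba2}. We include its derivation from (B2).

\begin{Lemma}\label{Lreg}
Let $\Sigma_k$ be compact achronal maximal hypersurfaces in $\widetilde M$ whose boundaries eventually leave every compact set. Suppose that they converge, in the Hausdorff sense on compact sets, to a closed set $\Sigma_\infty$ which contains no future inextendible null geodesic. Then $\Sigma_\infty$ is a smooth maximal hypersurface, and the convergence is smooth.
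\end{Lemma}

\noindent{\bf Proof:} Near $p\in\Sigma_\infty$ the $\Sigma_k$ are uniformly Lipschitz graphs in a timelike direction, and they converge uniformly to the achronal graph $\Sigma_\infty$. By achronality, a short null segment joining two points of $\Sigma_\infty$ lies in $\Sigma_\infty$.

Suppose that no future directed null segment from $p$ lies in $\Sigma_\infty$. Then $J^+(p)\cap\Sigma_\infty$ reduces to $p$ in the closure of a small ball ${\cal O}$ about $p$. Choose $p'\in I^-(p)$ so close to $p$ that $J^+(p')\cap\Sigma_\infty$ misses $\partial{\cal O}$. The same then holds for $\Sigma_k$ when $k$ is large. On $I^+(p')$ let $\tau$ be the squared Lorentzian distance from $p'$, minus half its value at $p$. By (B2), the hypersurfaces $\Sigma_k\cap{\cal O}$ are uniformly spacelike near $p$. The equation is then uniformly elliptic, and the conclusion holds near $p$.

Thus every point at which the conclusion fails is the past endpoint of a null segment in $\Sigma_\infty$. It also fails at every point of that segment, and achronality allows no corner between successive segments. Since $\Sigma_\infty$ is closed, it would contain a future inextendible null geodesic. \eop

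The third lemma concerns the flux. Its first part uses that spacelike hypersurfaces close to a null one have small area.

\begin{Lemma}\label{Lflux}
Let $u$, $u_1$, $u_2$ be functions on $Q$ whose graphs are maximal and asymptotic to $t=0$.
\begin{enumerate}
\item If the graph of $u$ avoids $\HH^+$, then $\Phi[u]\le0$.
\item If $u_1\ge u_2$ and $\Phi[u_1]\le\Phi[u_2]$, then $u_1=u_2$.
\end{enumerate}
\end{Lemma}

\noindent{\bf Proof:} 1. Given $\delta\le\delta_0$, choose $j$ with $\{u\le-j\}\subset\{\rho<\delta\}$. Let $E=\{-j-1<u<-j\}$, and let $\chi$ be the truncation of $u+j+1$ to $[0,1]$. Taking $u'=0$ in (\ref{concave}) gives $Y[u]\cdot du\le L[u]$. By Lemma \ref{LZ} and the reversed Cauchy--Schwarz inequality, $\sqrt\delta\,L[u]\le(dv-du)(Z_\delta)$ on $E$. Hence
\[
\sqrt\delta\,\Phi[u]=\sqrt\delta\int_EY[u]\cdot du\le\int_Edv(Z_\delta)-\int_{\{\rho<\delta\}}\pi_*Z_\delta\cdot d\chi\,.
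\]
The set $\{\rho<\delta\}$ has measure $O(\delta)$. On it $dv(Z_\delta)$ and $\dv Z_\delta$ are uniformly bounded, and $d\rho(Z_\delta)=O(\delta)$. After an integration by parts, the right-hand side is therefore $O(\delta)$. So $\Phi[u]\le C\sqrt\delta$, and we let $\delta\to0$.

2. If $h=u_1-u_2$ is not identically zero, it is positive by the maximum principle. Choose $0<\epsilon<\min_{r=R_0}h$. Let $\beta$ be a smooth non-increasing function with $\beta=1$ near $0$ and $\beta=0$ on $[\epsilon,\infty)$. In (\ref{flux}) take $\chi=\beta(h)$ on $\Qext$ and $\chi=0$ elsewhere. By (\ref{monotone}),
\[
\Phi[u_1]-\Phi[u_2]=\int_{\Qext}\beta'(h)\,(Y[u_1]-Y[u_2])\cdot dh>0\,,
\]
a contradiction. \eop

\noindent{\bf Proof of Theorem \ref{T1}:} Choose $s_k\to\infty$ and $R_k\to\infty$ with $R_k\ge R(s_k)$. Let $\Sigma_k$ be the graph of $u_k=u_{s_k,R_k}$. These hypersurfaces are achronal, and their boundaries leave every compact set. By Proposition \ref{Pheight}, a subsequence converges to a closed set
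\[
\Sigma^+\subset M^+\cap\{v\le C\}
\]
which has a point over each point of $Q$. Since $v$ is unbounded above on every future inextendible causal curve of $\widetilde M$, Lemma \ref{Lreg} applies. So $\Sigma^+$ is smooth and maximal, and the convergence is smooth.

The hypersurface $\Sigma^+$ lies on one side of the null hypersurface $\HH^+$ and cannot be tangent to it. Hence $\Sigma^+\cap\HH^+=\emptyset$. As $\Sigma^+$ is closed in $M^+$ and $v$ is bounded above on it, it avoids $\HH^+$.

The lapse of $\Sigma^+$ is non-negative. It cannot vanish on a whole component, since that component would be invariant under $\phi_s$, whereas $v\le C$. By (\ref{lapse}) it is positive. If $\Sigma^+$ had two points over the same point of $Q$, then by transversality so would $\Sigma_k$ for large $k$. Thus $\Sigma^+$ is the graph of a smooth function $u^+$, and $u_k\to u^+$ smoothly on compact subsets of $Q$. The translates of $\Sigma^+$ are the level sets of the time function $v-u^+$, so they foliate $M$.

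Proposition \ref{Pheight} gives $|u^+|\le Cr^{-1/2}$. Rescale the regions $\lambda/2<r<2\lambda$ to unit size. As $\lambda\to\infty$, the metrics converge in $C^2$ to a flat one, and the graphs converge uniformly to $\{t=0\}$. As in the proof of Lemma \ref{Lreg}, (B2) shows that the graphs are uniformly spacelike. Since $0$ solves the same equation, $u^+$ satisfies a homogeneous linear equation which is uniformly elliptic. Interior estimates give $u^+=O_2(r^{-1/2})$.

Proposition \ref{PDir} gives $\Phi[u^+]\ge0$, and Lemma \ref{Lflux} gives $\Phi[u^+]\le0$. So the flux vanishes.

Let $\Sigma$ be maximal and asymptotic to $t=0$, and let it avoid $\HH^+$. By Lemma \ref{Lcomp}, on $\Sigma\cap\pi^{-1}(Q_{R'})$ we have
\[
v-u_k\le\sup_{\Sigma\cap\{r=R'\}}t+C(R')^{-1/2}\,.
\]
Letting $k\to\infty$ and then $R'\to\infty$ shows that $\Sigma\subset\{v\le u^+\}$. If $\Sigma$ is moreover a graph with zero flux, then $\Sigma=\Sigma^+$ by Lemma \ref{Lflux}. \eop

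\noindent{\bf Proof of Theorem \ref{T2}:} Reversing time in the construction gives a maximal graph $\Sigma^-=\{v=u^-\}$ which avoids $\HH^-$, is asymptotic to $t=0$, and has zero flux. It is a limit of maximal graphs $\Sigma_j^-$ over sets $Q_{R_j}$. On each $\Sigma_j^-$ the function $w$ is bounded, and $t=0$ at $r=R_j$.

By point 3 of Lemma \ref{LCauchy}, $v\to-\infty$ on $\Sigma_j^-$ as $S^+$ is approached. Lemma \ref{Lcomp} therefore applies, and gives $v-u_k\le CR_j^{-1/2}$ on $\Sigma_j^-$ for large $k$. Letting $k\to\infty$ and then $j\to\infty$, we find $u^-\le u^+$. Both fluxes vanish, so $u^-=u^+$ by Lemma \ref{Lflux}.

Thus $\Sigma^+$ avoids both horizons. On it $v$ is bounded above and $w$ is bounded below. By point 2 of Lemma \ref{LCauchy} and its time reverse, $v-u^+$ takes all real values on every inextendible causal curve of $M$. Hence $\Sigma^+$ is a Cauchy hypersurface.

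Any maximal Cauchy hypersurface asymptotic to $t=0$ avoids both horizons, by point 1 of Lemma \ref{LCauchy}. By Theorem \ref{T1} and its time reverse it lies in $\{u^-\le v\le u^+\}=\Sigma^+$. Being a Cauchy hypersurface, it equals $\Sigma^+$. \eop

\appendix
\section{Exteriors without a Past Horizon: Barriers of Types I and II}
\label{barriers}

We prove Theorem \ref{T3} and Corollary \ref{C1}. The role of $\Sigma^-$ is taken by a lower barrier near each component of $\HH^+$.

\begin{Lemma}\label{Lbar}
Suppose that each component of $\HH^+$ has a collar $\{0<\rho\le\rho_0\}$ carrying Killing times $f$ and $f'$ which have timelike gradients and increase to the future. Suppose that $f-v\to+\infty$ and $f'-f\to+\infty$ as $\rho\to0$, and that the level sets of $f$ have positive mean curvature. Then $\Sigma^+$ is a Cauchy hypersurface.
\end{Lemma}

\noindent{\bf Proof:} Write $f=v-b$, with $b$ a function on the collar in $Q$. Then $u_k-b\to+\infty$ at $S^+$. This difference has no interior minimum, since a graph of positive mean curvature cannot touch a maximal one from the past. Its minimum is thus attained on $\{\rho=\rho_0\}$, where $u_k$ is uniformly bounded. In the limit we obtain
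\begin{equation}\label{below}
v-u^+\le f+C\qquad\mbox{on the collar.}
\end{equation}

By Lemma \ref{LCauchy}, it suffices to show that $v-u^+\to-\infty$ along every past inextendible causal curve of $M$. Suppose that $v-u^+$ is bounded below on such a curve. By Lemma \ref{LZ} we have $v\to-\infty$ along it. Hence $u^+\to-\infty$, so $\rho\to0$ and the curve eventually stays in one collar. There $f'$ is bounded above along the curve, and so $f=f'-(f'-f)\to-\infty$. This contradicts (\ref{below}). \eop

\noindent{\bf Proof of Theorem \ref{T3}:} In both cases $\sigma-v$ is invariant and smooth up to $\HH^+$, and is therefore bounded near $\HH^+$.

\emph{Type I.} Choose $\rho$ so that $\nabla\rho=\ell$ on the component, and extend $\kappa$ to a smooth, positive, invariant function. The hypotheses give
\begin{align*}
g(\nabla\rho,\nabla\rho)&=2\kappa\rho+O(\rho^2)\,,&g(\nabla\rho,\nabla\sigma)&=1+O(\rho)\,,\\
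g(\nabla\rho,\nabla\kappa)&=O(\rho)\,,&\Box\rho&=2\kappa+O(\rho)\,,
\end{align*}
with smooth invariant remainders. The last identity holds because $\Box\rho$ equals $2\kappa$ plus the expansion on the horizon. For a constant $a\in(\frac12,1)$ put
\[
q=a/\kappa\,,\qquad f_a=\sigma-q\log\rho\,,\qquad Z=-\nabla f_a=\frac q\rho\nabla\rho-\nabla\sigma+\log\rho\,\nabla q\,.
\]
Then
\[
-g(Z,Z)=\frac{2q(1-a)}\rho\,(1+e)\,,\qquad e=\rho\,(e_0+e_1\log\rho+e_2\log^2\rho)\,,
\]
where the $e_i$ are smooth and invariant. Thus $Z$ is timelike for small $\rho$, and it is future directed because $dv(Z)>0$ there. The same identities give
\[
Z(\rho)=2a-1+O(\rho|\log\rho|)\,,\qquad |Z(q)|+|\dv Z|=O(|\log\rho|)\,,\qquad Z(e)=O(\log^2\rho)\,.
\]
In $\dv Z$ the two terms of order $1/\rho$, namely $q\,\Box\rho/\rho$ and $-q\,g(\nabla\rho,\nabla\rho)/\rho^2$, cancel. The level sets of $f_a$ therefore have mean curvature
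\[
\frac{\dv Z-Z(\log|Z|)}{|Z|}=\frac1{|Z|}\Big(\frac{2a-1}{2\rho}+O(\log^2\rho)\Big)\,,
\]
which is positive for small $\rho$. Take $f=f_{2/3}$ and $f'=f_{3/4}$.

\emph{Type II.} For a constant $c\in(1,2)$ put $f_c=\sigma+c/\rho$, which is a Killing time. In the metric (\ref{nhg}) we have $g_0(\nabla f_c,\nabla f_c)=-c(2-c)/(\Gamma\rho^2)$. The level sets of $f_c$ have future unit normal
\[
\nu=\big(c(2-c)\Gamma\big)^{-1/2}\Big(\frac c\rho\,\partial_\sigma+(c-1)\rho\,\partial_\rho-c\,k\Big)\,.
\]
The volume density is $\Gamma\sqrt{\det\gamma}$, and $k$ preserves $\gamma$ and $\Gamma$. Hence
\[
\dv\nu=(c-1)\big(c(2-c)\Gamma\big)^{-1/2}>0\,.
\]
The maps $(\sigma,\rho,y)\mapsto(\sigma/\epsilon,\epsilon\rho,y)$ multiply $f_c$ by $1/\epsilon$, and so they preserve its family of level sets. The level sets at $\rho=\epsilon$ in the metric $g$ thus correspond to those at $\rho=1$ in a metric close to $g_0$. Since $\partial_\sigma$ is a Killing field, this holds uniformly in $\sigma$. For small $\rho$ the level sets are therefore spacelike for $g$, with positive mean curvature. Take $f=f_{4/3}$ and $f'=f_{3/2}$.

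In both cases Lemma \ref{Lbar} applies. \eop

\noindent{\bf Proof of Corollary \ref{C1}:} The future horizon is regular, and its sections are spheres \cite[Theorem 4.5, Section 4.3 and Corollary 2.5]{CC}. Near a component introduce Gaussian null coordinates $(\sigma,\rho,y)$, based on the given section, with $\hat X=\partial_\sigma$. The Killing field $X-\hat X$ preserves that section and commutes with $\hat X$, so $X=\partial_\sigma+W(y)$.

The surface gravity $\kappa$ is constant on the component. It is not negative: otherwise $\nabla\rho$ would be future timelike for small $\rho>0$, and points near the component could not signal to $\Mext$. If $\kappa>0$, the component is of type I.

If $\kappa=0$, we use the theorem of Dunajski and Lucietti \cite{DL} and of Colling, Katona and Lucietti \cite{CKL}: the near-horizon geometry of a degenerate electrovacuum Killing horizon with spherical sections is that of an extreme Kerr--Newman metric. This geometry takes the form (\ref{nhg}) after the affine coordinate $\rho$ is divided by $\Gamma$. The function $\Gamma$ is determined by the horizon data up to a constant factor \cite[Section 2.1]{DL}. It is therefore preserved by $W$, and the component is of type II. The result now follows from Theorems \ref{T1} and \ref{T3}. \eop

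\end{document}
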